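# Universal thermalization in a causal diamond: exact open-system dynamics for any mass, curvature, and Hadamard state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level detector with a finite lifetime $\mathcal T$ and a suitably scaled energy gap is known to thermalize at the diamond temperature $T_D=2/\pi\mathcal T$. The known derivation assumes a massless field in the Minkowski vacuum, an observer at rest, and a Markovian master equation. We remove all of these assumptions for a detector of finite size. The field may have any mass and any quasifree Hadamard state, the spacetime may be any four-dimensional globally hyperbolic one, and the worldline may be any smooth timelike curve. The detector ends exactly in the Gibbs state at $T_D$, from every initial state, if and only if its coupling tends to zero and is not square integrable in diamond time. If the coupling tends to a nonzero value of any strength, then for generic spatial profiles the detector ends in a strictly hotter mean-force state. This state is also independent of the mass, curvature, motion, and state of the field. Regularity of the death event is essential: at a power-law big crunch the temperature changes by an explicit factor.

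## I. Introduction

What a particle detector registers in a given quantum state depends on how the detector is operated. The best-known examples are the Hawking and Unruh effects [1,2], in which a horizon gives rise to thermal radiation. An observer with a finite lifetime $\mathcal T=2\alpha$ also has horizons, which bound a causal diamond. Martinetti and Rovelli [3] associated a temperature with this region, using the geometric modular flow found by Hislop and Longo [4] for the massless field.

The effect can be phrased in terms of a detector whose gap varies in time. This was done by Olson and Ralph for a light cone [5] and by Su and Ralph for a diamond [6], and the light-cone version has been studied with a trapped ion [7]. Chakraborty, Camblong, and Ordóñez [8] treated the diamond detector as an open quantum system. Their Lindblad equation has the steady state

$$\rho_D=\frac{e^{-\beta H_0}}{\mathrm{Tr}\,e^{-\beta H_0}},\qquad H_0=\frac{\omega_0}{2}\sigma_z,\qquad \beta=\frac1{T_D}=\pi\alpha . \tag{1}$$

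These derivations rely on the conformal symmetry of the massless vacuum, which makes the field stationary in diamond time. A mass, spacetime curvature, or an excited state generally destroys this stationarity. Mistry and Pinzul [9] point out that, for a massive field, the modular definition of the local diamond temperature no longer applies directly. In addition, Eq. (1) was obtained within the Born, Markov, and secular approximations.

In this paper we determine the final state of the detector without these symmetries and approximations. The detector spends infinitely much diamond time near its death event, where every Hadamard state looks like the massless vacuum. We prove that the exact interacting dynamics forgets everything except this short-distance limit, at weak and strong coupling alike. To our knowledge, this universality has not been established before.

Several ingredients have precedents. The link between short-distance limits and horizon temperatures is due to Haag, Narnhofer, and Stein [10], and was developed in Refs. [11–13]. Return to equilibrium at small coupling to a stationary bath was proved in Refs. [14–16] and applied to the Unruh effect by De Bièvre and Merkli [17]; the limit is the mean-force Gibbs state [18]. Fröhlich and Schubnel [19] showed that a small coupling decreasing as $t^{-a}$, $0<a<1/2$, prepares the Gibbs state of a stationary bath. Rigorous bounds on the Markov approximation for Gaussian baths appear in Refs. [20,21]. The step needed here is to control, for infinite time and at finite coupling, a bath that is neither stationary nor thermal.

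Section II describes the geometry near the death event. Section III defines the detector and finds its correlation function. Section IV derives the evolution equations, and Sec. V obtains the final states, which are collected in a theorem in Sec. V C. We conclude in Sec. VI. The appendices evaluate the limiting spectrum and treat an auxiliary stationary model.

## II. Diamond time in curved spacetime

### A. Field and observer

Consider a real scalar field obeying $P\Phi\equiv(\Box-m^2-\xi R)\Phi=0$ on a smooth, four-dimensional, globally hyperbolic spacetime. Fix a quasifree Hadamard state with two-point function $G^+$. It is represented by the vacuum $|0\rangle$ of a Fock space $\mathcal F$ over a one-particle space $\mathfrak h$, with

$$\Phi(f)=a(Kf)+a^\dagger(Kf),\qquad \langle Kf,Kf'\rangle=G^+(f,f')$$

for real test functions [22]. Inner products are antilinear in the first argument.

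We use two standard properties of $G^+$ near an arbitrary point $p$.

* **(H1)** At timelike separation, $G^+$ is a smooth function with $|G^+|\le C/|\sigma|$, where $\sigma$ is the squared geodesic distance. This follows from the Hadamard form [22].
* **(H2)** In normal coordinates at $p$, the distribution $\epsilon^2G^+(\epsilon x,\epsilon x')$ converges as $\epsilon\to0$ to the massless Minkowski vacuum two-point function (Ref. [23], Proposition 5.6).

The observer follows a timelike curve $x_\tau$ with proper time $-\alpha<\tau\le\alpha$. The curve is smooth up to and including the death event $p=x_\alpha$. As in Ref. [8], the diamond time $\eta$ is defined by

$$\tau=\alpha\tanh\frac\eta\alpha,\qquad N(\eta)\equiv\frac{d\tau}{d\eta}=\frac1{\cosh^2(\eta/\alpha)} . \tag{2}$$

Set $\kappa=2/\alpha$, so that $\beta=2\pi/\kappa$. As $\eta\to\infty$, the remaining lifetime $\ell=\alpha-\tau$ satisfies $\kappa\ell\sim N\sim4e^{-\kappa\eta}$.

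### B. Geometry near the death event

Let $e_i(\tau)$ be a Fermi–Walker spatial frame along the worldline. At time $\eta$ the detector occupies the spacelike ball

$$x(\eta,\mathbf y)=\exp_{x_\tau}\!\big(N(\eta)\,y^ie_i\big),\qquad |\mathbf y|\le r_0<1/\kappa .$$

Its size is therefore fixed in diamond units.

Take normal coordinates at $p$ adapted to the observer's final frame. Smoothness gives $x(\eta,\mathbf y)=(-\ell,N\mathbf y)+O(N^2)$. For fixed $s$,

$$\frac{x(r+s,\mathbf y)}{N(r)}\longrightarrow e^{-\kappa s}\Big(-\frac1\kappa,\mathbf y\Big)\qquad(r\to\infty), \tag{3}$$

together with all derivatives in $\mathbf y$. In the same rescaled coordinates, the metric tends to the Minkowski metric and $N(r)^2P$ tends to the flat d'Alembertian. Both limits hold with all derivatives on compact sets.

## III. Finite-size detector with scaled energy

### A. Hamiltonian

As in Refs. [6,8], the detector has proper gap $\omega_0/N$, with $\omega_0>0$, and a monopole coupling. A pointlike coupling has a divergent Lamb shift, so we smear the field in the detector's rest frame (compare Ref. [24]). Let $F$ be a smooth, real, radial function supported in $|\mathbf y|\le r_0$, with $\int F=1$. In the interaction picture of the field, the generator of diamond time is

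$$H(\eta)=H_0+\lambda(\eta)\,\sigma_xB(\eta),\qquad B(\eta)=N(\eta)\int d^3y\,F(\mathbf y)\,\Phi\big(x(\eta,\mathbf y)\big). \tag{4}$$

The coupling is positive and continuously differentiable, with

$$\lambda(\eta)\to\lambda_\infty\in[0,\infty),\qquad \dot\lambda/\lambda\to0 . \tag{5}$$

Constant $\lambda$ is the case considered in Ref. [8].

The interaction starts at a finite time $\eta_i$, after which the balls are assumed to be embedded and spacelike. The initial state is any density matrix on $\mathbb C^2\otimes\mathcal F$, and may be entangled or non-Gaussian. Since all such states are allowed and the evolution is unitary, we may increase $\eta_i$ whenever convenient.

The spatial smearing in Eq. (4) has its usual meaning. Let $u$ solve $Pu=0$ near the ball, with zero initial value and with normal derivative equal to the smearing density. Let $\vartheta$ be a smooth step function across a thin slab containing the ball. By Green's identity, the test function $f_\eta=\pm[P,\vartheta]u$, with the sign fixed by the orientation, reproduces the spatial smearing on every solution. We set $B(\eta)=\Phi(f_\eta)$, so that

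$$B(\eta)=a(g_\eta)+a^\dagger(g_\eta),\qquad W(\eta,\eta')\equiv\langle0|B(\eta)B(\eta')|0\rangle=\langle g_\eta,g_{\eta'}\rangle ,$$

where $g_\eta=Kf_\eta$ is continuous in $\eta$.

### B. Correlation function

In general $W$ is not a function of $\eta-\eta'$. We now establish the two properties that replace stationarity.

First, put $\epsilon=N(r)$ and write $B(r+s)$ in terms of the rescaled field $\epsilon\Phi(\epsilon x)$. Choose $\vartheta$ fixed in the rescaled coordinates. Solutions of the Cauchy problem depend continuously on the coefficients, the initial surface, and the data. By Sec. II B, the rescaled test functions therefore converge in $C_0^\infty$.

A convergent sequence of distributions may be paired with a convergent sequence of test functions. Hence (H2) gives

$$W(r+s,r+s')\longrightarrow W_0(s-s')\qquad(r\to\infty). \tag{6}$$

Here $W_0$ is the massless vacuum correlation function for the limiting balls in Eq. (3). It depends only on $s-s'$ because the vacuum is invariant under dilations.

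Second, Eq. (6) at $s=s'=0$ and the Cauchy–Schwarz inequality show that $W$ is bounded. Now let $\eta'$ be large and $\eta-\eta'\ge s_0$. The earlier ball consists of the points $N(\eta')(-1/\kappa,\mathbf y')+o(N(\eta'))$, while the later ball lies within $O(N(\eta))$ of the origin. Since $r_0<1/\kappa$, for a sufficiently large fixed $s_0$ the balls are timelike separated, with $|\sigma|\ge cN(\eta')^2$. Property (H1) then gives $|W|\le CN(\eta)/N(\eta')$. Altogether,

$$|W(\eta,\eta')|\le Ce^{-\kappa|\eta-\eta'|}\qquad(\eta,\eta'\ge\eta_i). \tag{7}$$

The Fourier transform of $W_0$ is evaluated in Appendix A:

$$\gamma(\omega)\equiv\int ds\,e^{i\omega s}W_0(s)=\frac{\omega}{2\pi}\,\frac{|\chi(\omega)|^2}{1-e^{-\beta\omega}},\qquad \chi(\omega)=\int d^3y\,\frac{F(\mathbf y)}{(1-\kappa y^3)^{1+i\omega/\kappa}} . \tag{8}$$

Because $\chi(-\omega)=\overline{\chi(\omega)}$, the relation $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$ holds exactly for every detector size. The spectrum of Ref. [8] is the pointlike limit $\chi\to1$.

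We assume $\chi(\omega_0)\ne0$, which holds for every sufficiently narrow nonnegative profile. When $\lambda_\infty>0$ we also assume that $\chi$ has no real zeros. Appendix A shows that this condition is generic.

## IV. Exact evolution: open quantum systems approach

### A. Propagator and memory bound

Let $\mathcal N$ be the number operator and let $\mathcal D=\bigcap_{z>1}\mathrm{Dom}(z^{\mathcal N})$. A product of $n$ field operators on $\mathcal D$ grows at most as $C^n\sqrt{n!}$, while time ordering supplies a factor $1/n!$. The Dyson series for Eq. (4) therefore converges on $\mathcal D$ and defines a unitary propagator $U(\eta,\eta')$ that preserves $\mathcal D$.

The commutation relations give

$$a(f)U(\eta,\eta_i)=U(\eta,\eta_i)a(f)-i\int_{\eta_i}^\eta du\,\lambda(u)\langle f,g_u\rangle\,U(\eta,u)\sigma_xU(u,\eta_i). \tag{9}$$

Call $h\in\mathfrak h$ admissible if $\langle g_\eta,h\rangle=O(e^{-\kappa\eta})$. By Eq. (7), every $g_u$ is admissible, and so is every vector orthogonal to all the $g_u$. The admissible vectors thus form a dense subspace. Consequently, the vectors $v\otimes e(h)$, with $e(h)=e^{a^\dagger(h)}|0\rangle$ and $h$ admissible, span a dense subspace $\mathcal E$.

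The reduced density matrix $\rho_S(\eta)$ depends continuously on the initial vector, uniformly in $\eta$. It therefore suffices to find its limit for unit vectors $\psi\in\mathcal E$. Mixed states follow by convexity.

Write $\psi(\eta)=U(\eta,\eta_i)\psi$, apply $n$ annihilation operators $a(g_{\eta+s_j})$ with $s_j\ge0$, and iterate Eq. (9). Each operator either reaches $e(h)$ and gives the factor $\langle g_{\eta+s_j},h\rangle$, or inserts $\sigma_x$ at a time $u\le\eta$ with weight $-i\lambda(u)W(\eta+s_j,u)$. Products of propagators and Pauli matrices have norm one. Equation (7) then yields

$$\big\|a(g_{\eta+s_1})\cdots a(g_{\eta+s_n})\psi(\eta)\big\|\le C^{\,n+1}e^{-\kappa(s_1+\dots+s_n)} . \tag{10}$$

The constant is independent of $n$ and $\eta$, and no smallness of $\lambda$ is needed. In particular,

$$\|B(\eta)\psi(\eta)\|\le2\|a(g_\eta)\psi(\eta)\|+\|g_\eta\|\le C . \tag{11}$$

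### B. Bloch equations with a controlled remainder

Let $X,Y,Z$ be the Heisenberg-picture Pauli matrices. Their expectation values are the Bloch components $\rho_1,\rho_2,\rho_3$. By Eq. (9),

$$b(\eta)\equiv U^\dagger a(g_\eta)U=a(g_\eta)-i\int_{\eta_i}^\eta du\,\lambda(u)W(\eta,u)X(u).$$

The Heisenberg equations are

$$\dot X=-\omega_0Y,\qquad \dot Y=\omega_0X-2\lambda Z(b+b^\dagger),\qquad \dot Z=2\lambda Y(b+b^\dagger). \tag{12}$$

Each of $Q=Y,Z$ commutes with $b$ at equal times, so

$$\langle Q(b+b^\dagger)\rangle=2\,\mathrm{Re}\langle Q\,a(g_\eta)\rangle+2\,\mathrm{Im}\int_0^{\eta-\eta_i}\!ds\,\lambda(\eta-s)W(\eta,\eta-s)\langle Q(\eta)X(\eta-s)\rangle . \tag{13}$$

Condition (5) implies that $\lambda(\eta-s)/\lambda(\eta)\to1$ for fixed $s$, and that

$$\lambda(\eta-s)\le C\lambda(\eta)e^{\kappa s/4}. \tag{14}$$

Taking $s=\eta-\eta_i$ shows that the first term of Eq. (13), which is $O(e^{-\kappa\eta})$, is $o(\lambda)$.

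The first two equations in (12) describe a driven oscillator. By Eq. (11), the driving term applied to $\psi$ has norm at most $C\lambda$. Variation of constants gives

$$\big\|[X(\eta-s)-X(\eta)\cos\omega_0s-Y(\eta)\sin\omega_0s]\psi\big\|\le C\lambda(\eta)\,s\,e^{\kappa s/4}.$$

By Eqs. (7) and (14), making this replacement in Eq. (13) costs $O(\lambda^2)$. Dominated convergence and Eq. (6) then allow us to replace $\lambda(\eta-s)W(\eta,\eta-s)$ by $\lambda(\eta)W_0(s)$ and extend the integral to infinity, at a cost $o(\lambda)$. Thus

$$\langle Q(b+b^\dagger)\rangle=2\lambda\,\mathrm{Im}\big[I_c\langle QX\rangle+I_s\langle QY\rangle\big]+O(\lambda^2)+o(\lambda),$$

where $I_c=\int_0^\infty W_0(s)\cos\omega_0s\,ds$ and $I_s=\int_0^\infty W_0(s)\sin\omega_0s\,ds$.

Since $W_0(-s)=\overline{W_0(s)}$, Eq. (8) gives

$$4\,\mathrm{Re}\,I_c=\gamma(\omega_0)+\gamma(-\omega_0)\equiv\Gamma_0>0,\qquad 4\,\mathrm{Im}\,I_s=-\Gamma_0\tanh\frac{\beta\omega_0}2 .$$

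Set $\delta=4\,\mathrm{Re}\,I_s$, and use $YX=-iZ$, $ZX=iY$, and $ZY=-iX$. We obtain

$$\begin{aligned}\dot\rho_1&=-\omega_0\rho_2,\\ \dot\rho_2&=\omega_0\rho_1-\lambda^2\big[\Gamma_0\rho_2-\delta\rho_1+\varepsilon_2\big],\\ \dot\rho_3&=-\lambda^2\big[\Gamma_0\big(\rho_3+\tanh\tfrac{\beta\omega_0}2\big)+\varepsilon_3\big],\end{aligned}\qquad |\varepsilon_j|\le C\lambda(\eta)+o(1). \tag{15}$$

These equations are exact. Dropping $\varepsilon_3$ recovers the population equation of Ref. [8].

### C. Normal-ordered expansion

At finite coupling the remainders in Eq. (15) need not vanish, so a different comparison is required. Fix a late time $r$ and a duration $T$. For a $2\times2$ matrix $A$, define

$$A_r(T)=U(r+T,r)^\dagger A\,U(r+T,r),$$

and let $X_r(s)$ be the corresponding operator for $\sigma_x$.

Adding a real function $c(s)$ to $B(r+s)$ is a bounded perturbation. It changes $\langle0|A_r(T)|0\rangle$ into the norm-convergent Kubo series

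$$\sum_{n\ge0}\int_{0<s_1<\dots<s_n<T}d^ns\;K_n^{r,T}(\mathbf s)\,c(s_1)\cdots c(s_n).$$

Its coefficients are the $2\times2$ matrices

$$K_n^{r,T}(\mathbf s)=i^n\prod_j\lambda(r+s_j)\;\langle0|\big[X_r(s_1),\dots[X_r(s_n),A_r(T)]\dots\big]|0\rangle , \tag{16}$$

which satisfy $\|K_n^{r,T}\|\le(2\sup\lambda)^n\|A\|$.

We claim that, as quadratic forms on $\mathcal D$,

$$A_r(T)=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<T}d^ns\;K_n^{r,T}(\mathbf s)\;{:}B(r+s_1)\cdots B(r+s_n){:}\;. \tag{17}$$

Take the expectation in a normalized coherent state proportional to $e(h)$. On both sides this gives the Kubo series with $c(s)=2\,\mathrm{Re}\langle g_{r+s},h\rangle$. Matrix elements between $e(h)$ and $e(h')$ are antianalytic in $h$ and analytic in $h'$, so they agree as well. Finally, the $n$th term is bounded by $(CT)^n\|2^{\mathcal N/2}\psi\|^2/\sqrt{n!}$. The coherent states are total in this norm, which proves Eq. (17).

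Evaluate Eq. (17) in the state $\psi(r)$. Each normal product is a sum of $2^n$ terms, whose creation operators act on the left as annihilation operators. Applying Eq. (10) on both sides gives

$$\big|\mathrm{Tr}[\rho_S(r+T)A]\big|\le\sum_{n\ge0}C^{\,n+1}\int_{0<s_1<\dots<s_n<T}d^ns\;e^{-\kappa\sum_js_j}\,\big\|K_n^{r,T}(\mathbf s)\big\| . \tag{18}$$

The constant is independent of $r$ and $T$. The integrand has a summable majorant that is also independent of both, because the ordered integral of $e^{-\kappa\sum s_j}$ is at most $\kappa^{-n}/n!$.

In Eq. (18), the whole history before $r$ enters only through the constant. The coefficients $K_n^{r,T}$ involve the field only during $[r,r+T]$.

## V. Steady-state density matrix and diamond temperature

### A. Fading coupling

Suppose that $\lambda_\infty=0$ and $\int^\infty\lambda^2d\eta=\infty$. Any function satisfying

$$\dot w=-\lambda^2[\Gamma_0w+o(1)] \tag{19}$$

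then tends to zero. Indeed, the variable $\int^\eta\lambda^2$ runs to infinity and turns Eq. (19) into a damped equation with a vanishing source. By Eq. (15), this applies to $w=\rho_3+\tanh(\beta\omega_0/2)$.

For the coherences, take

$$w=\rho_1^2+\rho_2^2+\frac{\lambda^2}{\omega_0}\big(\delta\rho_1^2-\Gamma_0\rho_1\rho_2\big).$$

Equation (15) gives

$$\begin{aligned}\tfrac{d}{d\eta}(\rho_1^2+\rho_2^2)&=-2\lambda^2(\Gamma_0\rho_2^2-\delta\rho_1\rho_2)+o(\lambda^2),\\ \tfrac{d}{d\eta}\rho_1^2&=-2\omega_0\rho_1\rho_2,\\ \tfrac{d}{d\eta}(\rho_1\rho_2)&=\omega_0(\rho_1^2-\rho_2^2)+O(\lambda^2).\end{aligned}$$

Since $d\lambda^2/d\eta=o(\lambda^2)$, we find $\dot w=-\lambda^2[\Gamma_0(\rho_1^2+\rho_2^2)+o(1)]$. This has the form (19), because $w=\rho_1^2+\rho_2^2+O(\lambda^2)$. Hence $\rho_1,\rho_2\to0$ and $\rho_S(\eta)\to\rho_D$.

Suppose instead that $\int^\infty\lambda^2d\eta<\infty$. Choose the initial vector so that the state at a late time $\eta_1$ is $|\pm\rangle\otimes|0\rangle$, and use $\eta_1$ as the initial time in Eq. (13). The first term then vanishes. Equations (7) and (14) give $|\dot\rho_3|\le C\lambda^2$, with $C$ independent of $\eta_1$. Thus $\rho_3$ converges to a value within $C\int_{\eta_1}^\infty\lambda^2$ of $\pm1$, and the detector retains its preparation.

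### B. Finite coupling

Now let $\lambda_\infty>0$. Define the *stationary model* by Eq. (4) with constant coupling $\lambda_\infty$ and correlation function $W_0(s-s')$. By Eq. (8), this is a spin–boson model at temperature $T_D$. Let $\rho_{\rm mf}$ be the restriction of its interacting equilibrium (KMS) state to the detector. This is the mean-force Gibbs state.

Appendix B shows that, in the stationary model,

$$A_\infty(T)\longrightarrow\mathrm{Tr}(\rho_{\rm mf}A)\,\mathbb 1\quad\text{weakly as }T\to\infty . \tag{20}$$

We apply Eq. (18) to a matrix with $\mathrm{Tr}(\rho_{\rm mf}A)=0$ and take two limits in succession.

First let $r\to\infty$ at fixed $T$. By Wick's theorem, $K_n^{r,T}(\mathbf s)$ is a Dyson series whose $k$th term is an integral of products of $k$ kernels

$$\lambda(r+u)\,\lambda(r+u')\,W(r+u,r+u').$$

For fixed $n$ and $T$, that term is bounded by $C^k/k!$ uniformly in $r$. Equation (6) and dominated convergence show that $K_n^{r,T}$ tends to the coefficient $K_n^{\infty,T}$ of the stationary model. Therefore, for every $T$,

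$$\limsup_{\eta\to\infty}\big|\mathrm{Tr}[\rho_S(\eta)A]\big|\le\sum_{n\ge0}C^{\,n+1}\int_{0<s_1<\dots<s_n<T}d^ns\;e^{-\kappa\sum_js_j}\big\|K_n^{\infty,T}(\mathbf s)\big\| .$$

Next let $T\to\infty$. For fixed $\mathbf s$, the entries of $K_n^{\infty,T}(\mathbf s)$ are finite sums of matrix elements of $A_\infty(T)$ between fixed vectors. They vanish in the limit by Eq. (20). Dominated convergence makes the right-hand side tend to zero, so $\rho_S(\eta)\to\rho_{\rm mf}$.

It remains to compare $\rho_{\rm mf}$ with $\rho_D$. The dynamics commutes with $\sigma_z(-1)^{\mathcal N}$ and the limit is unique, so $\rho_{\rm mf}=(1+z\sigma_z)/2$ for some real $z$. We bound $z$ by a sum-rule argument in the spirit of Ref. [25].

Let $L$ and $\Omega$ be the generator and equilibrium vector of Appendix B. Let $\mu$ be the spectral probability measure of $L$ in the vector $\sigma_x\Omega$. The equation $\dot X=-\omega_0Y$ gives $L\sigma_x\Omega=i\omega_0\sigma_y\Omega$, and hence

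$$\int E\,d\mu=-\omega_0z,\qquad\int E^2d\mu=\omega_0^2 .$$

The KMS relation $d\mu(-E)=e^{-\beta E}d\mu(E)$ turns the first identity into

$$-\omega_0z=\int E\tanh(\beta E/2)\,d\mu>0 .$$

The integrand is strictly concave in $E^2$, as follows from

$$x\tanh x=\sum_{n\ge0}\frac{2x^2}{x^2+\pi^2(n+\frac12)^2}.$$

Jensen's inequality gives $-z\le\tanh(\beta\omega_0/2)$. Equality would require $\mu$ to be concentrated at $\pm\omega_0$. This is impossible, since $L$ has no nonzero eigenvalues (Appendix B).

### C. The final state

We have proved the following result.

**Theorem.** *Take any spacetime, field, quasifree Hadamard state, and worldline as in Sec. II A. Let the detector be given by Eqs. (4) and (5), with $\chi(\omega_0)\neq0$.*

1. *If $\lambda_\infty=0$ and $\int^\infty\lambda^2d\eta=\infty$, then for every initial density matrix on $\mathbb C^2\otimes\mathcal F$,*
$$\lim_{\eta\to\infty}\rho_S(\eta)=\frac{e^{-H_0/T_D}}{\mathrm{Tr}\,e^{-H_0/T_D}},\qquad T_D=\frac{2}{\pi\mathcal T}.$$

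2. *If $\lambda_\infty>0$ and $\chi$ has no real zeros, then for every initial density matrix $\rho_S(\eta)$ converges to $\rho_{\rm mf}=(1+z\sigma_z)/2$. The number $z$ depends only on $\lambda_\infty$, $\omega_0$, $\alpha$, and $F$, and*
$$0<-z<\tanh\frac{\omega_0}{2T_D}.$$

3. *If $\int^\infty\lambda^2d\eta<\infty$, there are initial states whose final polarization is arbitrarily close to $+1$, and others for which it is arbitrarily close to $-1$.*

Under these hypotheses, Eq. (1) is the exact final state for all preparations precisely in case 1. An example is $\lambda^2\propto1/\ln(\alpha/\ell)$ at late times. In that case the final state is independent even of the detector's size and shape. The constant coupling of Ref. [8] belongs to case 2, where the excited population strictly exceeds the value in Eq. (1).

### D. What fixes the temperature

The proof used the geometry only through Eqs. (6)–(8), and it never used the birth event. It applies unchanged to any clock with $N=\kappa\ell\,[1+O(\ell)]$. In case 1, the final ratio of excited to ground populations is then

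$$\exp\Big[-2\pi\lim_{\ell\to0}\ell\,\omega_{\rm proper}\Big],\qquad\omega_{\rm proper}=\omega_0/N .$$

The lifetime thus enters $T_D$ only through the prescription (2) for the gap.

The regularity of the death event cannot be dropped. Consider the big crunch

$$ds^2=(-t)^{2q}(-dt^2+d\mathbf x^2),\qquad t<0,\quad q>0,$$

with a massless, conformally coupled field in the conformal vacuum, so that $\Phi=(-t)^{-q}\Phi_{\rm flat}$. A comoving observer who dies at $t=0$ has $\ell=(-t)^{1+q}/(1+q)$.

Use the clock (2), and smear on slices of constant $t$ with the same proper profile as before. With $n=dt/d\eta=N(-t)^{-q}$, we have

$$B(\eta)=n\int d^3y\,F(\mathbf y)\,\Phi_{\rm flat}(t,n\mathbf y),\qquad \frac{n}{-t}\longrightarrow\frac{\kappa}{1+q}.$$

This is a flat-space detector with $\kappa$ replaced by $\kappa/(1+q)$. Equations (6)–(8) and the theorem hold with the same replacement, and the final temperature is

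$$T=\frac{T_D}{1+q}.$$

It equals $T_D/2$ for a radiation-dominated crunch and $T_D/3$ for a dust-dominated one.

## VI. Conclusions and outlook

The diamond temperature survives the loss of the symmetries from which it was first derived. Mass, curvature, smooth acceleration, and the state of the field affect the transient evolution but leave no trace in the final state. The effect is a consequence of the Hadamard singularity at the death event together with the scaling of the gap. In particular, observing this final state would not certify that the field was in its vacuum.

Our results concern free fields and detectors of finite size. They describe the limit in which the proper gap diverges, and they do not determine the modular flow of a massive field. Natural next problems are the rate of convergence, through which the mass and curvature could still be measured, and the extension to interacting fields and anisotropic singularities.

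## Appendix A: Evaluation of the spectrum in Eq. (8)

Let $\hat F(k)=\int d^3y\,F(\mathbf y)e^{iky^3}$, which is real and rapidly decreasing. The mode expansion of the massless field on the balls (3) gives

$$W_0(s)=\frac1{4\pi^2}\int_0^\infty\frac{dk}k\,\overline{j(e^{-\kappa s}k)}\,j(k),\qquad j(k)=k\hat F(k)e^{-ik/\kappa}.$$

Changing variables from $s$ to $k'=e^{-\kappa s}k$, and setting $\nu=\omega/\kappa$, we obtain

$$\gamma(\omega)=\frac1{4\pi^2\kappa}\left|\int_0^\infty dk\,k^{i\nu}\hat F(k)e^{-ik/\kappa}\right|^2 .$$

For $d>0$, an Abel-regularized integration gives

$$\int_0^\infty dk\,k^{i\nu}e^{-ikd}=\Gamma(1+i\nu)\,(id)^{-1-i\nu}.$$

We use this with $d=1/\kappa-y^3$. Since $|\Gamma(1+i\nu)|^2e^{\pi\nu}=2\pi\nu/(1-e^{-2\pi\nu})$, Eq. (8) follows.

The substitution $1-\kappa y^3=e^{-\kappa x}$ exhibits $\chi$ as the Fourier transform of a smooth function of compact support. In particular, $\chi$ is a Schwartz function.

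To see that the absence of real zeros is generic, note that the average of $(1-\kappa y^3)^{-1-i\nu}$ over a sphere of radius $y$ is

$$1+\tfrac16(1+i\nu)(2+i\nu)\kappa^2y^2+O(y^4).$$

For $\nu\ne0$, its real and imaginary parts are linearly independent functions of $y$. The real-linear map $F\mapsto\chi(\omega)$ is therefore onto $\mathbb C$. The condition $\chi(0)\neq0$ is open and dense.

A zero imposes two real conditions on one real variable. By Sard's theorem, the profiles with no zeros in a given compact interval form an open dense set. By Baire's theorem, those with no real zeros form a residual set. Normalizing $F$ does not affect the zeros.

## Appendix B: Return to equilibrium in the stationary model

At small coupling, Eq. (20) is the known return-to-equilibrium property [14–16]. We prove it here for the present model at any $\lambda=\lambda_\infty>0$. This is an auxiliary step, for which we claim no priority. The argument uses asymptotic annihilation operators, as in scattering theory [26].

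### 1. Representation

Take the one-particle space $L^2(\mathbb R,d\omega)$ and the Schwartz functions

$$g(\omega)=\frac{\chi(\omega)}{2\pi}\sqrt{\frac{\omega}{1-e^{-\beta\omega}}},\qquad\tilde g(\omega)=\overline{g(-\omega)}=e^{-\beta\omega/2}g(\omega).$$

The vectors $g_s=e^{is\omega}g$ satisfy $\langle g_s,g_{s'}\rangle=W_0(s-s')$.

On $\mathbb C^2\otimes\mathbb C^2\otimes\mathcal F$, let $\sigma_x$ act on the first factor and $\tilde\sigma_x$ on the second. Writing $\phi(f)=a(f)+a^\dagger(f)$, define

$$L_0=H_0\otimes1-1\otimes H_0+d\Gamma(\omega),\qquad V=\lambda\sigma_x\phi(g),\qquad L=L_0+V-\lambda\tilde\sigma_x\phi(\tilde g).$$

Let $\mathfrak R$ be the Araki–Woods algebra generated by the $e^{i\phi(f)}$ with $\overline{f(-\omega)}=e^{-\beta\omega/2}f(\omega)$. The vacuum is separating for $\mathfrak R$. Set $\mathfrak M=M_2(\mathbb C)\otimes1\otimes\mathfrak R$.

We use the following facts, valid for every $\lambda$ [16,27].

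* The operators $L$ and $L_0\pm V$ are essentially self-adjoint on $\mathrm{Dom}(L_0)\cap\mathrm{Dom}(\mathcal N^{1/2})$.
* The operators $L$ and $L_0+V$ generate the same automorphisms $\tau^t$ of $\mathfrak M$. In particular, $A_\infty(t)=\tau^t(A)$.
* There is a cyclic and separating unit KMS vector $\Omega$, with $L\Omega=0$ and modular operator $e^{-\beta L}$. Its modular conjugation satisfies $J\sigma_xJ=\tilde\sigma_x$.

By definition, $\mathrm{Tr}(\rho_{\rm mf}A)=\langle\Omega,A\Omega\rangle$. We will show that $e^{itL}\to|\Omega\rangle\langle\Omega|$ weakly. Equation (20) then follows from

$$\langle M\Omega,\tau^t(A)M'\Omega\rangle=\langle M'^\dagger M\Omega,e^{itL}A\Omega\rangle ,$$

valid for $M,M'$ in the commutant of $\mathfrak M$, since the vectors $M\Omega$ are dense.

### 2. Weak limit points belong to the point spectral subspace

Pass to the variable $x$ conjugate to $\omega$, so that $e^{-is\omega}$ translates to the right. Define the matrix-valued Schwartz function $G=\lambda(\sigma_xg-\tilde\sigma_x\tilde g)$, and put $G_s(x)=G(x-s)$. As in Eq. (9), on $\mathcal D$ we have

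$$a(f)e^{-itL}=e^{-itL}a(e^{it\omega}f)-i\int_0^tds\,e^{-isL}\langle f,G_s\rangle e^{-i(t-s)L}. \tag{B1}$$

Let $\mathcal K$ be the closed span of all weak limit points of orbits $e^{-itL}\psi$ as $t\to+\infty$. It is invariant under the whole group, so its projector $\Pi$ commutes with $e^{itL}$.

For $\psi\in\mathcal D$ we have $a(e^{it\omega}f)\psi\to0$, and the graph of $a(f)$ is weakly closed. The limit points of these orbits therefore satisfy, for Schwartz $f$,

$$a(f)\zeta=-i\int_0^\infty ds\,e^{-isL}\langle f,G_s\rangle e^{isL}\zeta . \tag{B2}$$

The operator on the right is bounded and $a(f)$ is closed. By approximation, Eq. (B2) holds on all of $\mathcal K$.

Choose a smooth function $0\le\theta\le1$ that equals $1$ for $x\le x_0$ and $0$ for $x\ge x_0+1$. Let $\Gamma(\theta)$ be its second quantization. Let $f_j$ and $\mu_j$ be the orthonormal eigenfunctions and eigenvalues of $h=1+x^2-\partial_x^2$.

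Using $a(f)\Gamma(\theta)=\Gamma(\theta)a(\theta f)$, Eq. (B2), and Minkowski's inequality, we find for $\zeta\in\mathcal K$

$$\big\|d\Gamma(h^2)^{1/2}\Gamma(\theta)\zeta\big\|\le\Big(\sum_j\mu_j^2\|a(\theta f_j)\zeta\|^2\Big)^{1/2}\le\|\zeta\|\int_0^\infty ds\,\|h\theta G_s\|_2 .$$

Here $\|\cdot\|_2$ is the $L^2$ norm with the Hilbert–Schmidt norm on matrices. The integral is finite because $G$ is a Schwartz function. Since $d\Gamma(h^2)$ has compact resolvent, $\Gamma(\theta)\Pi$ and its adjoint are compact.

Next let $\mathcal N_{>x_0}$ count the particles in $x>x_0$. Apply Eq. (B1) at negative times to an orthonormal basis of $L^2(x_0,\infty)$. For $\psi\in\mathcal D$ and $t\ge0$, this gives

$$\big\|\mathcal N_{>x_0}^{1/2}e^{itL}\psi\big\|\le\big\|\mathcal N_{>x_0}^{1/2}\psi\big\|+\|\psi\|\int_0^\infty ds\,\|1_{x>x_0}G_{-s}\|_2 .$$

The right-hand side tends to zero as $x_0\to\infty$, and $(1-\Gamma(\theta))^2\le\mathcal N_{>x_0}$. Hence the orbit $e^{itL}\Pi\psi$ is approximated, uniformly for $t\ge0$, by the relatively compact sets $\{\Pi\Gamma(\theta)e^{itL}\psi\}_{t\geq0}$. It is therefore itself relatively compact.

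By the RAGE theorem [28], $\Pi\psi$ lies in the closed span $\mathcal H_{\rm pp}$ of the eigenvectors of $L$. Thus $\mathcal K\subset\mathcal H_{\rm pp}$. If $\psi\perp\mathcal H_{\rm pp}$, every weak limit point of its orbit lies in both $\mathcal H_{\rm pp}$ and its orthogonal complement. The orbit therefore tends weakly to zero.

### 3. The equilibrium vector is the only eigenvector

Let $S\in\mathfrak M$ be invariant under $\tau^t$. The vector $\zeta=S\Omega$ is stationary, so it satisfies both Eq. (B2) and its counterpart with upper limit $-\infty$. Subtracting the two gives, for $f\in C_0^\infty(\mathbb R_\omega)$,

$$(\bar fg)(-L)\,\sigma_xS\Omega=(\bar f\tilde g)(-L)\,\tilde\sigma_xS\Omega .$$

Now $\tilde\sigma_xS\Omega=SJ\sigma_x\Omega=e^{-\beta L/2}S\sigma_x\Omega$ and $\tilde g(-L)=e^{\beta L/2}g(-L)$. Hence

$$(\bar fg)(-L)\,[\sigma_x,S]\,\Omega=0 .$$

Since $g$ has no real zeros and $\Omega$ is separating, $S$ commutes with $\sigma_x$. It then commutes with $\tau^t(\sigma_x)$, with the derivative $-\omega_0\sigma_y$ at $t=0$, and with $\sigma_z$. Thus $S\in\mathfrak R$.

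The operator $S$ commutes with $e^{it(L_0+V)}$ and, after conjugation by $\sigma_z$, with $e^{it(L_0-V)}$. By the Trotter formula it commutes with $e^{itL_0}$. It follows that $S|0\rangle\in\ker d\Gamma(\omega)=\mathbb C|0\rangle$, so $S$ is a scalar.

The last step is Jadczyk's argument [29]. For $M\in\mathfrak M$ and real $E$, take a weak limit point $S$ of the time averages of $e^{-iEt}\tau^t(M)$. Then $\tau^t(S)=e^{iEt}S$, and $S\Omega$ is the projection of $M\Omega$ onto $\ker(L-E)$.

Both $S^\dagger S$ and $SS^\dagger$ are invariant, so both equal $\|S\|^2\,\mathbb 1$. The KMS condition, however, gives $\|S^\dagger\Omega\|=e^{-\beta E/2}\|S\Omega\|$. Therefore $S=0$ unless $E=0$, in which case $S$ is a scalar. Since $\mathfrak M\Omega$ is dense, $\mathcal H_{\rm pp}=\mathbb C\Omega$. Together with the preceding subsection, this proves Eq. (20).
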